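\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zer}{\mathrm{Zer}\,}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\uX}{\underline{X}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Property}[Theorem]{Property}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{Quasi-ordinary singularities: a short proof of the discriminant
criterion of irreducibility%
\thanks{\emph{Mathematics Subject Classification:} Primary 32S05;
Secondary 14H20, 12J20. \emph{Key words and phrases:} quasi-ordinary
polynomial, discriminant, support function, valuation, irreducibility.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For a quasi-ordinary Weierstrass polynomial $f(Y)$, let $D_f$
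denote the discriminant of $f(Y)-V$. Garc\'{\i}a Barroso and Gwo\'zdziewicz
proved that the Newton polytope of $D_f$ decides whether $f$ is irreducible
and, if it is, determines its characteristic exponents. We give a short proof
of this theorem. First we write the support function of the polytope as a sum
over the roots of $f$. Then we obtain irreducibility by comparing the sizes
of two orbits.
\end{abstract}

\section{Introduction}

\noindent By the work of Merle \cite{Merle}, the Jacobian Newton polygon of a
plane branch is equivalent to its Puiseux characteristic. Garc\'{\i}a Barroso
and Gwo\'zdziewicz showed in \cite{AIF} and \cite{Kodai} that this polygon
also separates branches from reducible curves, which gives an alternative to
Abhyankar's criterion \cite{Abhyankar}. Both criteria were later carried over
to {\em quasi-ordinary polynomials}: Abhyankar's by Assi \cite{Assi}, and the
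discriminant criterion by its authors in \cite{GBG}.

\medskip

\noindent This note gives a new proof of the main result of \cite{GBG}
(Theorem~7.1 there, Theorem~\ref{main} below). Write $\Delta(D_f)$ for the
Newton polytope of $D_f=\mathrm{Discr}_Y(f(Y)-V)$. The result concerns
quasi-ordinary Weierstrass polynomials $f$ and $p$ with
$\Delta(D_f)=\Delta(D_p)$. It says that if $f$ is irreducible, then so is
$p$, and the two have the same characteristic exponents.

\medskip

\noindent The proof in \cite{GBG}, the only earlier one we know, expresses
the polytope through the Kuo-Lu tree, by reduction to the plane case treated
in \cite{AIF}. It then counts conjugate bars using lattices and duality of
finite abelian groups, characterizes the trees of irreducible polynomials,
and rebuilds the tree of $p$ by induction. The proof below needs no trees,
lattices, duality or induction, and it does not assume the plane case. It
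quotes only the Abhyankar-Jung theorem, on which the definition of
characteristic exponents rests, and the existence of extensions of
valuations.

\medskip

\noindent Our tool is a piecewise linear {\em contact function} attached to
each root. In Theorem~\ref{sum} we show that the polytope determines the
average of the inverses of these functions. As long as all roots of $p$ agree
up to conjugation, the functions coincide, and so the average determines each
of them. This lets us pass directly to the first order at which the roots of
$p$ would cease to be conjugate. Comparing two stabilizers shows that there
is no such order.

\medskip

\noindent Several ingredients come from earlier work. The idea of playing a
number of conjugates against a number read from the polytope is taken from
\cite{GBG}, as is the choice of a root with a nonzero coefficient at a
branching point. Theorem~\ref{sum} is a counterpart of
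\cite[Theorem~4.1]{GBG}. Its proof uses the Kuo-Lu lemma
\cite[Lemma~3.3]{Kuo-Lu} and the description of the preimage of a disc that
is standard in non-archimedean dynamics (see for instance \cite{Huguin}); we
prove both in the form needed. For irreducible polynomials, the contact
function and truncated roots are used by Gwo\'zdziewicz and Hejmej
\cite{GH} to establish a different criterion, based on resultants. The
function is an analogue of the Herbrand function of ramification theory.
Rationally independent weights are used in connection with the Abhyankar-Jung
theorem by Rond \cite{Rond}.

\section{Roots of quasi-ordinary polynomials}

\noindent This section fixes the notation. The field $\bK$ is algebraically
closed of characteristic zero, and $\uX=(X_1,\dots,X_d)$. A monic polynomial
$p\in\bK[[\uX]][Y]$ of degree $n\geq1$ is a {\em Weierstrass polynomial} if
it reduces to $Y^n$ at $\uX=0$. It is {\em quasi-ordinary} if its
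discriminant is a monomial times a unit of $\bK[[\uX]]$.

\begin{Theorem}[Abhyankar-Jung, see \cite{PR}]
Every quasi-ordinary Weierstrass polynomial splits into linear factors over
$R=\bK[[X_1^{1/k},\dots,X_d^{1/k}]]$ for some positive integer $k$.
\end{Theorem}

\noindent We take one $k$ for all the polynomials under consideration. The
set $\Zer p\subset R$ of roots of such a polynomial $p$ consists of $n$
distinct series without constant term. The difference of two distinct roots
divides the discriminant, so it equals a monomial $\uX^h$ times a unit. The
exponent $h$ is their {\em contact}.

\medskip

\noindent Let $G$ be the finite group of automorphisms of $R$ that multiply
each $X_i^{1/k}$ by a $k$-th root of unity. An element of $G$ multiplies
every monomial by a nonzero constant, so it does not change which monomials
occur in a series. The ring of invariants is $\bK[[\uX]]$. Hence the monic
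factors of $p$ in $\bK[[\uX]][Y]$ correspond to the $G$-stable subsets of
$\Zer p$, and $p$ is irreducible exactly when $G$ is transitive on $\Zer p$.
In that case the set of contacts of a root with the remaining roots does not
depend on the root. Its elements, listed in increasing order, are the
{\em characteristic exponents} of $p$.

\medskip

\noindent Fix positive real numbers $w_1,\dots,w_d$ that are linearly
independent over $\bQ$. The {\em weight} of $a\in\bQ^d$, and of the monomial
$\uX^a$, is $|a|=w_1a_1+\dots+w_da_d$. Distinct monomials have distinct
weights. For $x\in R$ let $v(x)$ be the least weight of a monomial occurring
in $x$, with $v(0)=\infty$. This is a valuation. Since a real valuation
extends to a real valuation of any algebraic extension
\cite[Sections~3.1 and~3.2]{EP}, we may fix an extension
\[
v:\Omega\to\bR\cup\{\infty\}
\]
to an algebraic closure $\Omega$ of the fraction field of $R$. Nonzero
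integers have value~$0$. The group $G$ will only be applied to elements
of~$R$.

\section{The contact function $\varphi_y$}

\noindent Let $p$ be a quasi-ordinary Weierstrass polynomial. For
$y\in\Zer p$ and real $r\geq0$ put
\[
\varphi_y(r)=\sum_{u\in\Zer p}\min\{r,v(y-u)\},\qquad
m_y(r)=\#\{u\in\Zer p: v(y-u)>r\}.
\]
The {\em truncation} $[y]_r$ is the sum of the terms of $y$ of weight at
most $r$. Truncation commutes with $G$, and $[y]_r=[u]_r$ if and only if
$v(y-u)>r$. We write $Z_p(r)=\{[y]_r:y\in\Zer p\}$.

\begin{Property}\label{phi}\
\begin{itemize}
\item[(i)] The function $\varphi_y$ is an increasing piecewise linear
bijection of $[0,\infty)$ onto itself. Its break points are the weights of
the contacts of $y$ with the other roots. Its inverse $\psi_y$ has right
derivative $1/m_y(r)$ at $\varphi_y(r)$.
\item[(ii)] If $y,y'\in\Zer p$ and $v(\sigma y-y')\geq r$ for some
$\sigma\in G$, then $\varphi_y(r)=\varphi_{y'}(r)$.
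\item[(iii)] $\#Z_p(r)=\sum_{y\in\Zer p}1/m_y(r)$.
\end{itemize}
\end{Property}

\begin{proof}
We have $\varphi_y(0)=0$, and the right derivative of $\varphi_y$ is
$m_y\geq1$. This gives~(i). In (ii), $\varphi_y=\varphi_{\sigma y}$ because
$\sigma$ permutes the roots and preserves $v$, and the sums
$\varphi_{\sigma y}(r)$ and $\varphi_{y'}(r)$ agree term by term by the
ultrametric inequality. Finally, (iii) holds because exactly $m_y(r)$ roots
have truncation $[y]_r$.
\end{proof}

\section{Support function of the discriminant}

\noindent In this section we relate the functions $\psi_y$ to the
discriminant. Let $c_1,\dots,c_{n-1}\in\Omega$ be the roots of
$p'=\partial p/\partial Y$, repeated according to multiplicity. Then
\begin{equation}\label{disc}
D_p=\mathrm{Discr}_Y(p-V)=\pm\, n^n\prod_{i=1}^{n-1}\bigl(V-p(c_i)\bigr)
=\sum_{j=0}^{n-1}d_j(\uX)V^j .
\end{equation}
The {\em Newton polytope} $\Delta(D_p)$ is the convex hull of the orthants
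$(a,j)+\bR_{\geq0}^{d+1}$ for which $\uX^aV^j$ occurs in $D_p$. It determines
the {\em support function}
\[
l_p(t)=\min_{\alpha\in\Delta(D_p)}\langle(w_1,\dots,w_d,t),\alpha\rangle
=\min_j\bigl(v(d_j)+jt\bigr),\qquad t\geq0 .
\]

\begin{Theorem}\label{sum}
If $p$ is a quasi-ordinary Weierstrass polynomial of degree $n$, then
\[
l_p(t)=nt-\sum_{y\in\Zer p}\psi_y(t)\qquad\mbox{for all } t\geq0 .
\]
\end{Theorem}

\noindent We need the basic property of Newton polygons.

\begin{Lemma}\label{newton}
Let $P=\sum_j b_jT^j\in\Omega[T]$ be nonzero and let $r\in\bR$. The number of
roots $x$ of $P$ with $v(x)>r$, counted with multiplicity, is the least index
$j$ minimizing $v(b_j)+jr$. Equivalently, it is the right derivative at $r$
of the function $s\mapsto\min_j(v(b_j)+js)$.
\end{Lemma}

\begin{proof}
This is clear for constants and for $T-x$, so it suffices to check that the
least minimizing index is additive in products. Let it be $i$ for $P$ and $j$
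for $Q=\sum_\nu e_\nu T^\nu$. Then $v(b_\mu e_\nu)+(\mu+\nu)r$ is smallest at
$(\mu,\nu)=(i,j)$, and is strictly larger at every other pair with
$\mu+\nu\leq i+j$. Hence the index for $PQ$ is $i+j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sum}]
Both sides are continuous and piecewise linear. Both vanish at $0$, because
$d_{n-1}=\pm n^n$ and $\psi_y(0)=0$. So we fix $t\geq0$ and compare the right
derivatives at $t$. For $y\in\Zer p$ consider the disc
\[
B_y=\{x\in\Omega: v(x-y)>r_y\},\qquad\mbox{where } r_y=\psi_y(t).
\]

\smallskip\noindent
(a) {\em The union of the discs $B_y$ is $\{x\in\Omega:v(p(x))>t\}$.}
If $x\in B_y$, then $v(x-u)\geq\min\{r_y,v(y-u)\}$ for every root $u$, with
strict inequality for $u=y$. Summing over $u$ gives
$v(p(x))>\varphi_y(r_y)=t$. If $x$ lies in none of the discs, choose a root
$y$ maximizing $v(x-y)$. For every root $u$ we have
$v(x-u)\leq v(x-y)\leq r_y$, and the first inequality implies
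$v(x-u)\leq v(y-u)$. Summing gives $v(p(x))\leq\varphi_y(r_y)=t$.

\smallskip\noindent
(b) {\em Two discs that meet are equal.}
Suppose that $B_y$ meets $B_u$ and $r_y\leq r_u$. Then $v(y-u)>r_y$, so
$\varphi_u(r_y)=\varphi_y(r_y)=t$ by Property~\ref{phi}(ii). Thus $r_u=r_y$
and $B_u=B_y$.

\smallskip\noindent
(c) {\em Each disc contains exactly one more root of $p$ than of $p'$,
counting multiplicities.}
Write $p(y+T)=\sum_{j\geq1}b_jT^j$, so that
$p'(y+T)=\sum_{j\geq1}jb_jT^{j-1}$. Since $v(jb_j)=v(b_j)$, the claim follows
from Lemma~\ref{newton} applied to these two polynomials with $r=r_y$.

\smallskip\noindent
Let $N$ be the number of distinct discs. By (a), (b) and (c), exactly $n-N$
indices $i$ satisfy $v(p(c_i))>t$. By Lemma~\ref{newton} applied to
(\ref{disc}), the right derivative of $l_p$ at $t$ is $n-N$. On the other
hand, by (b) exactly $m_y(r_y)$ roots $u$ satisfy $B_u=B_y$. Hence the right
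derivative of $\sum_y\psi_y$ at $t$ is $\sum_y 1/m_y(r_y)=N$.
\end{proof}

\begin{Example}
Take $d=1$, $w_1=1$ and $p=Y(Y-X)(Y-X^2)$. Then
$\psi_X(t)=\max\{t/3,\,t-2\}$ and
$\psi_0(t)=\psi_{X^2}(t)=\max\{t/3,\,(t-1)/2,\,t-3\}$. Theorem~\ref{sum}
gives $l_p(t)=\min\{2t,\,t+3,\,8\}$, in agreement with the orders $3$ and $5$
of the two critical values of $p$.
\end{Example}

\section{Irreducibility criterion}

\noindent We can now prove the theorem of Garc\'{\i}a Barroso and
Gwo\'zdziewicz.

\begin{Theorem}[{\cite[Theorem~7.1]{GBG}}]\label{main}
Suppose that two quasi-ordinary Weierstrass polynomials
$f,p\in\bK[[\uX]][Y]$ satisfy $\Delta(D_f)=\Delta(D_p)$. If $f$ is
irreducible, then $p$ is irreducible and has the same characteristic
exponents as $f$.
\end{Theorem}

\begin{proof}
The roots of $f$ are conjugate, so they all give the same three functions,
which we denote by $\varphi$, $\psi$ and $m$. Functions with a subscript will
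refer to~$p$. By Theorem~\ref{sum}, the right derivative of $l_p$ at $0$ is
$\deg p-1$, and likewise for~$f$. Since $l_f=l_p$, the two polynomials have
the same degree $n$, and
\begin{equation}\label{average}
\sum_{y\in\Zer p}\psi_y=n\psi .
\end{equation}
Put
\[
\rho=\min_{y,y'\in\Zer p}\;\max_{\sigma\in G}\;v(\sigma y-y')\in(0,\infty].
\]
This number has two properties.
\begin{itemize}
\item[(A)] A monomial of weight less than $\rho$ that occurs in one root of
$p$ occurs in all of them.
\item[(B)] $\varphi_y(r)=\varphi(r)$ for every $y\in\Zer p$ and every real
$r$ with $0\leq r\leq\rho$.
\end{itemize}
Indeed, (A) holds because the same monomials occur in $y$ and in $\sigma y$.
For (B), the number $t=\varphi_y(r)$ does not depend on $y$, by
Property~\ref{phi}(ii). Evaluating (\ref{average}) at $t$ gives
$nr=n\psi(t)$, that is, $t=\varphi(r)$.

\medskip\noindent
If $\rho=\infty$, then $G$ is transitive on $\Zer p$, so $p$ is irreducible.
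By (B) the functions $\varphi_y$ and $\varphi$ have the same break points. As
an exponent is determined by its weight, $p$ and $f$ have the same
characteristic exponents.

\medskip\noindent
It remains to exclude $\rho<\infty$. In that case all the functions $\psi_y$
and $\psi$ take the value $\rho$ at $\varphi(\rho)$, by (B). Taking right
derivatives in (\ref{average}) at this point gives
$\sum_y1/m_y(\rho)=n/m(\rho)$. By Property~\ref{phi}(iii) this says that
\begin{equation}\label{count}
\#Z_p(\rho)=\#Z_f(\rho).
\end{equation}

\noindent Since $\rho$ is the value of a difference of two roots of $p$, the
monomial of weight $\rho$ occurs in some root $y_0$ of $p$. We claim that
{\em $\uX^h$ occurs in $y_0$ for every characteristic exponent $h$ of $f$
with $|h|\leq\rho$}. For $|h|=\rho$ this is the choice of $y_0$. If
$|h|<\rho$, then $|h|$ is a break point of $\varphi$, and hence of
$\varphi_{y_0}$ by (B). So $\uX^h$ occurs in a difference of two roots of
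$p$, therefore in one of them, and by (A) in $y_0$.

\medskip\noindent
Let $z$ be a root of $f$, and suppose that $\sigma\in G$ moves $[z]_\rho$.
The contact of $\sigma z$ and $z$ is then a characteristic exponent $h$ of
$f$ with $|h|\leq\rho$. As $\uX^h$ occurs in $\sigma z-z$, we have
$\sigma\uX^h\neq\uX^h$. By the claim, $\sigma$ moves $[y_0]_\rho$. Thus the
stabilizer of $[y_0]_\rho$ is contained in that of $[z]_\rho$. By the
irreducibility of $f$ and by (\ref{count}), their orbits satisfy
\[
\#\bigl(G\cdot[y_0]_\rho\bigr)\;\geq\;\#\bigl(G\cdot[z]_\rho\bigr)
=\#Z_f(\rho)=\#Z_p(\rho).
\]
So $G$ is transitive on $Z_p(\rho)$. This means that for all $y,y'\in\Zer p$
there is $\sigma\in G$ with $v(\sigma y-y')>\rho$, which contradicts the
definition of $\rho$.
\end{proof}

\begin{Remark}\label{exponents}
The proof uses the polytopes only through the equality $l_f=l_p$ for a single
choice of $w_1,\dots,w_d$. It also computes the characteristic exponents. For
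irreducible $f$ of degree $n$ we have $\psi(t)=t-l_f(t)/n$, so their weights
are the values of this expression at the break points of $l_f$.
\end{Remark}

\begin{Example}[{\cite[Example~1]{Assi}}]
The polynomial $f=(Y^4-X_1X_2)^2-X_1^3X_2^2$ is irreducible and
quasi-ordinary. Its critical values are $X_1^2X_2^2(1-X_1)$, three times, and
$-X_1^3X_2^2$, four times. Hence
\[
l_f(t)=3\min\{t,|(2,2)|\}+4\min\{t,|(3,2)|\},
\]
and Remark~\ref{exponents} gives the exponents
\[
(2,2)-\tfrac18(14,14)=\bigl(\tfrac14,\tfrac14\bigr),\qquad
(3,2)-\tfrac18(18,14)=\bigl(\tfrac34,\tfrac14\bigr).
\]
These are the first two exponents of the root
$(X_1X_2)^{1/4}(1+X_1^{1/2})^{1/4}$.
\end{Example}

\end{document}
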